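\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\foam}{\mathbf{Foam}_{N}}
\newcommand{\sln}{\mathfrak{sl}(N)}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{$\sln$-link homology ($N\geq 4$) using foams, without foam relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mackaay, Sto\v si\'c and Vaz that the link homology defined by foams and the Kapustin-Li formula is isomorphic to Khovanov-Rozansky homology. We show that every morphism between the matrix factorizations of two webs is a linear combination of foams. The proof evaluates no closed foam and verifies no relation between foams.
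\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In~\cite{KR} Khovanov and Rozansky (KR) lifted the web calculus of Murakami, Ohtsuki and Yamada (MOY)~\cite{MOY} to matrix factorizations, and so categorified the $\sln$ link polynomial. In~\cite{KR-LG} they extended the Kapustin-Li formula~\cite{KL} from surfaces to foams. Mackaay, Sto\v si\'c and Vaz (MSV)~\cite{MSV} divided the category of foams by the kernel of this formula and built from the quotient a projectively functorial link homology, for $N\geq 4$. Their main theorem says that this homology is isomorphic to that of KR. For $N=3$ the foams are due to Khovanov~\cite{Kh3} and the comparison to Mackaay and Vaz~\cite{MV}.

The difficulty is to show that the KR homology of a closed web is spanned by the foams which the web bounds. MSV do this by proving the MOY decompositions a second time, inside the foam category. For that they compute the theta-foams, derive identities for Schur polynomials, and construct a pair of dual bases for each of six digon and square relations. Later treatments of foam homology also rest on explicit relations. Queffelec and Rose~\cite{QR} define foams by relations and reach KR homology through categorical skew Howe duality; see also~\cite{MY,RoW}. Robert and Wagner~\cite{RW} derive relations from a closed evaluation formula, using symmetric functions. Recently Khovanov, Robert and Wagner~\cite{KRW} used such relations to realize all maps of singular Soergel bimodules by foams.

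In this paper we show that the second proof of the decompositions can be skipped. Suppose that the factorization of a web $T$ is a direct summand of the factorization of a web $S$. Whatever the projection is, it is an element of the homology of the small closed web obtained by glueing $T$ to $S$. If that homology is spanned by foams, then the projection is a combination of foams, and we may use it inside any larger web (Lemma~\ref{lem:transfer}). Taken in the right order, the small webs that arise all reduce to circles and theta webs. For those two, spanning says only that the endomorphisms of a certain Koszul factorization are multiples of the identity.

We use two properties of the constructions being compared, both of which MSV use as well: KR's direct sum decompositions, as abstract isomorphisms (Proposition~\ref{prop:decomp}), and the glueing property of the Kapustin-Li formula (Theorem~\ref{thm:glue}). We use none of the lemmas of~\cite{MSV}. The isomorphism (Theorem~\ref{thm:main}) does not depend on Reidemeister invariance. We deduce invariance and functoriality of the foam complex afterwards, from KR's theorems for factorizations. Unlike MSV, we therefore obtain no explicit homotopies.

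Several ideas are borrowed. Viewing a foam as a vector in the homology of its total boundary comes from~\cite{KR-LG,MSV}, and Wu~\cite{Wu} systematically studies morphisms by closing up webs. The reduction to closed braids is Vogel's~\cite{Vogel}. The induction on words is Jones's~\cite{Jones}, and was applied to KR homology by Wu~\cite{WuB} and Rasmussen~\cite{Ras}. The rescaling in the last step is taken from~\cite{MSV}, where it is credited to~\cite{KhF}. Our contribution is Lemma~\ref{lem:transfer} and its repeated use in Lemma~\ref{lem:moves}.

In section~\ref{sec:webs} we fix terminology for webs. In sections~\ref{sec:mf} and~\ref{sec:KL} we recall their matrix factorizations and the Kapustin-Li formula. In section~\ref{sec:foam} we prove that foams give all morphisms of factorizations. In section~\ref{sec:homology} we deduce the isomorphism of link homologies, together with invariance and functoriality.

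\section{Graphical calculus}
\label{sec:webs}

In this section we name the webs that we need and recall two classical facts. Throughout, $N\geq4$ and the ground field is $\bQ$.

A \emph{web} is an oriented trivalent graph in a disc. It may contain circles and may have endpoints on the boundary of the disc. Its edges are \emph{simple}, \emph{double} or \emph{triple}, that is, of thickness $1$, $2$ or $3$. At each vertex two edges of thicknesses $j$ and $k$ merge into one of thickness $j+k$, or the reverse. A web without endpoints is \emph{closed}, and we may regard it as lying in $S^2$.

We write $T\cup U$ for a closed web which meets a disc in $T$ and the complementary disc in $U$. We write $T^*$ for the mirror image of $T$ with all orientations reversed. Thus $T'\cup T^*$ is defined whenever $T$ and $T'$ have the same boundary. If $T$ is a single edge, then $T\cup T^*$ is a circle. If $T$ is a single vertex with its three edges, then $T\cup T^*$ is a \emph{theta web}.

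A \emph{wide edge} is a double edge which two simple edges enter and two simple edges leave. A \emph{flattening} of a tangle diagram replaces each crossing by its oriented smoothing or by a wide edge. Let $b_i$ consist of $n$ upward simple strands with a wide edge joining strands $i$ and $i+1$. A word $w$ in the $b_i$ denotes the web obtained by stacking, and $\widehat w$ denotes its closure. We also need the following webs.
\begin{itemize}
\item A \emph{digon} is an edge which splits into two edges that merge again.
\item A \emph{monogon} is a wide edge with one outgoing edge joined to the incoming edge on the same side.
\item The \emph{square} is obtained from two oppositely oriented simple arcs by pushing one across the other and replacing both crossings by wide edges.
\item $L$ and $R$ are the two ways of merging three upward simple edges into a triple edge, starting with the left pair or the right pair.
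\item $\Upsilon$ is any of the four webs obtained by putting $L^*$ or $R^*$ on top of $L$ or $R$.
\end{itemize}

\begin{thm}[Vogel~\cite{Vogel}]
\label{thm:vogel}
A connected oriented link diagram in $S^2$ can be turned into a closed braid diagram by finitely many Reidemeister II moves, each of which pushes an arc across an oppositely oriented arc.
\end{thm}

\begin{lem}
\label{lem:word}
By the moves $b_ib_j\to b_jb_i$ for $|i-j|>1$ and $b_ib_jb_i\to b_jb_ib_j$ for $|i-j|=1$, any word in $b_1,\dots,b_{n-1}$ can be changed into one which has two equal adjacent letters or contains $b_{n-1}$ at most once.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=2$ being clear, and then on the number of letters $b_{n-1}$. Take a subword $b_{n-1}vb_{n-1}$ with no $b_{n-1}$ in $v$. We may assume that $v$ has two equal adjacent letters, in which case we are done, or that it contains $b_{n-2}$ at most once. In the second case commutations produce $b_{n-1}b_{n-1}$ or $b_{n-1}b_{n-2}b_{n-1}$. The latter can be changed into $b_{n-2}b_{n-1}b_{n-2}$, which has one letter $b_{n-1}$ fewer.
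\end{proof}

\section{Matrix factorizations}
\label{sec:mf}

In this section we recall the factorizations of webs from~\cite{KR}; for thick edges see also~\cite{Wu}. We write $\{k\}$ for an upward shift of the $q$-grading.

\subsection{The factorization of a web}
For sequences $a=(a_1,\dots,a_m)$ and $c=(c_1,\dots,c_m)$ in a polynomial ring $A$, the Koszul factorization $\{a,c\}$ is the exterior algebra over $A$ on $\theta_1,\dots,\theta_m$, with differential
$$d=\sum_l (a_l\iota_l+c_l\theta_l).$$
Here $\iota_l$ is the contraction dual to $\theta_l$. We have $d^2=\sum a_lc_l$, and we put $\deg\theta_l=\deg a_l-N-1$.

To a point on an edge of thickness $i$ we attach variables $X=(X_1,\dots,X_i)$, with $\deg X_l=2l$. They are the elementary symmetric polynomials of an alphabet with $i$ letters, and $W_i(X)$ is the sum of the $(N+1)$-st powers of the letters. The Jacobi algebra of $W_i$ is the cohomology ring of a Grassmannian, so it is finite-dimensional.

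The factorization of an edge is $\Delta(X,X')=\{X-X',c\}$, where the $c_l$ are difference quotients satisfying $\sum(X_l-X_l')c_l=W_i(X)-W_i(X')$. The factorization of a vertex is obtained from that of its thick edge by substituting, for $X$ or $X'$, the elementary symmetric polynomials of the union of the two thin alphabets. A vertex which splits $j+k$ into $j$ and $k$ is shifted by $\{-jk\}$.

The factorization $M(T)$ of a web is the tensor product of these pieces, viewed over the ring of boundary variables. Excluding variables gives $\Delta(X,Y)\otimes\Delta(Y,X')\simeq\Delta(X,X')$, and shows that $M(T)$ does not depend on how the edges are subdivided. It also identifies the factorizations of flattenings and of $\Upsilon$ with those of~\cite{KR}.

We write $\Ext(T,T')$ for the graded space of homotopy classes of morphisms $M(T)\to M(T')$ of both parities, and $H(\Gamma)=\Ext(\emptyset,\Gamma)$ for the homology of a closed web. These spaces are finite-dimensional. The usual duality~\cite{KR,Wu,CM} reads
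\begin{equation}
\label{eq:dual}
\Ext(T,T')\cong H(T'\cup T^*)\{\beta\},\qquad \beta=\tfrac12\sum i(N-i),
\end{equation}
where the sum runs over the endpoints of $T$ and $i$ is the thickness. We need~\eqref{eq:dual} only for the value of $\beta$.

The next lemma is our only computation. The description of the endomorphism complex in its proof is from~\cite[Section 2]{KR}.

\begin{lem}
\label{lem:cyclic}
Let $T$ be a single edge or a single vertex. Then $\Ext(T,T)$ is non-zero and is generated by $\Id$ as a module over the ring $A$ of boundary variables.
\end{lem}

\begin{proof}
Up to a shift $M(T)=\{a,c\}$, where $a$ and $c$ have length $m$ and $A$ has $2m$ variables. The potential $\sum a_lc_l$ is a signed sum of $W_i$'s in separate variables, so its Jacobi algebra is finite-dimensional. Its partial derivatives lie in the ideal $(a,c)$, so $A/(a,c)$ is finite-dimensional too. Hence the $2m$ elements $a_l,c_l$, which are homogeneous of positive degree, form a regular sequence.

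The ordered square-free monomials in the operators $\theta_l,\iota_l$ form an $A$-basis of $\End_A(M(T))$. The differential $[d,-]$ is an odd derivation with $[d,\theta_l]=a_l$ and $[d,\iota_l]=c_l$. So $\End_A(M(T))$ is the Koszul complex of the sequence $(a,c)$, and its homology is $A/(a,c)\cdot\Id$.
\end{proof}

\begin{prop}[\cite{KR}]
\label{prop:decomp}
Up to homotopy equivalence and shifts of the summands:
\begin{enumerate}
\item $M(\text{digon})$ is a non-empty direct sum of copies of $M(\text{edge})$;
\item $M(\text{monogon})$ is a direct sum of copies of $M(\text{arc})$;
\item the factorization of two oppositely oriented simple arcs is a direct summand of $M(\text{square})$;
\item $M(b_ib_jb_i)\simeq M(\Upsilon)\oplus M(b_i)$ for $\{i,j\}=\{1,2\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (2)--(4) are given by the direct sum decompositions I, III and IV of~\cite[Section 6]{KR}; part (4) is the form in which IV is proved there. The argument for decomposition II gives (1) for any thickness. Namely, let $Y$ be the elementary symmetric polynomials of the union of the two inner alphabets. The ring of inner variables is graded free of finite rank over $\bQ[Y]$, and the differential involves these variables only through $Y$. So $M(\text{digon})$ is a sum of shifted copies of $\Delta(X,Y)\otimes\Delta(Y,X')$.
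\end{proof}

\subsection{The Khovanov-Rozansky complex}
\label{sec:KRcomplex}
Let $\Gamma^0$ be the oriented smoothing of a crossing and $\Gamma^1$ the wide edge. KR define non-zero even classes $\chi_0\in\Ext(\Gamma^0,\Gamma^1)$ and $\chi_1\in\Ext(\Gamma^1,\Gamma^0)$ of degree $1$. To a positive and a negative crossing they assign the complexes
\begin{equation}
\label{eq:crossing}
M(\Gamma^0)\{1-N\}\xrightarrow{\ \chi_0\ }M(\Gamma^1)\{-N\},
\qquad
M(\Gamma^1)\{N\}\xrightarrow{\ \chi_1\ }M(\Gamma^0)\{N-1\},
\end{equation}
with $\Gamma^0$ in homological degree zero. Tensoring these gives a complex $C(D)$ for each tangle diagram $D$. For a link diagram, $KR(D)$ is the complex of graded vector spaces obtained by replacing each $M(\Gamma)$ by $H(\Gamma)$.

The following results of~\cite[Sections 7--10]{KR} will be used only in Corollary~\ref{cor:inv}. Each Reidemeister move induces a homotopy equivalence between the complexes $C(D)$. Births, deaths and saddles induce non-zero maps of degrees $1-N$, $1-N$ and $N-1$. The resulting map of a link cobordism is independent of the movie presentation, up to homotopy and $\bQ^*$. The graded Euler characteristic of $KR(D)$ is the $\sln$ polynomial $P_N$.

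\section{Pre-foams and the Kapustin-Li formula}
\label{sec:KL}

\subsection{Pre-foams}
Let $T$ and $T'$ be webs with the same boundary. A \emph{pre-foam} $u\colon T\to T'$ is a singular cobordism in the cylinder over the disc, vertical along the side and taken up to isotopy. It is made of compact oriented \emph{facets} of thickness $1$, $2$ or $3$. Locally it is a surface, the product of a web vertex with an interval, or the cone on a tetrahedral web $R\cup L^*$ or $L\cup R^*$. The cone points are the \emph{singular vertices}. A facet of thickness $i$ may carry dots of types $l=1,\dots,i$, where type $l$ has degree $2l$. These are the pre-foams of~\cite{MSV}.

Rounding the cylinder to a ball turns $u$ into a pre-foam $\bar u\colon\emptyset\to T'\cup T^*$. We call this \emph{bending}. Every pre-foam bounded by $T'\cup T^*$ arises in this way.

For a pre-foam or a web, let $\chi_N$ be the sum of the Euler characteristics of its facets or edges, those of thickness $i$ being weighted by $i(N-i)$. If $u\colon T\to T'$ has $v$ singular vertices, then its degree, as defined in~\cite{MSV}, can be written as
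$$q(u)=-\chi_N(u)+\tfrac12\big(\chi_N(T)+\chi_N(T')\big)+2(N-2)v+\deg(\text{dots}).$$

\subsection{The glueing property}
The Kapustin-Li evaluation $\brak{u}_{KL}\in\bQ$ of a closed pre-foam is defined as follows. A facet of thickness $i$ carries the potential $W_i$, and a singular arc carries the factorization of the corresponding web vertex. A singular vertex carries a fixed degree zero homotopy equivalence $\omega\colon M(L)\to M(R)$ or its inverse. On each boundary circle of each facet one inserts the antisymmetrized product of the partial derivatives of $d$ in the variables of that facet, and then one contracts along the singular graph. Finally, for each facet one multiplies by its dots and by its Hessian raised to its genus, and takes the residue.

All we need from this formula is the following statement. It consists of the glueing formulas of~\cite{KR-LG}, in the form in which they are recalled in~\cite[Section 5]{MSV}. See~\cite{CM} for the underlying duality theory.

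\begin{thm}[\cite{KR-LG}]
\label{thm:glue}
The Kapustin-Li formula assigns to each pre-foam $u\colon T\to T'$ a class $Z(u)\in\Ext(T,T')$, equal to $\brak{u}_{KL}$ if $u$ is closed, with these properties.
\begin{enumerate}
\item[(Z1)] Stacking goes to composition. Glueing side by side goes to the tensor product, up to the usual signs for odd classes.
\item[(Z2)] $Z(T\times I)=\Id$, and a dot of type $l$ acts as $X_l$. The pre-foams $L\to R$ and $R\to L$ with one singular vertex go to $\omega$ and $\omega^{-1}$.
\item[(Z3)] There is a homogeneous isomorphism $\Ext(T,T')\to H(T'\cup T^*)$ which takes $Z(u)$ to $Z(\bar u)$ for all $u$.
\end{enumerate}
\end{thm}

The evaluation must be normalized compatibly with glueing, as MSV also require. The Grothendieck residue does this. Dividing all potentials by $N+1$ then gives the normalization of~\cite{MSV} on pre-foams without singular vertices. When there are singular vertices we let glueing dictate the power of $N+1$, instead of reading it off from the number of cycles in the singular graph. Our proof applies to any normalization for which Theorem~\ref{thm:glue} holds.

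\begin{lem}
\label{lem:degree}
$Z(u)$ lies in degree $q(u)$.
\end{lem}

\begin{proof}
The claim holds for dotted products $T\times I$ by (Z2). It holds for the pre-foams with one singular vertex in (Z2), because for them $q=(-10+8+2)(N-2)=0$.

The claim is preserved by both kinds of glueing, by (Z1) and the additivity of the Euler characteristic. It is also preserved by bending and unbending. Indeed, $\chi_N(T'\cup T^*)=\chi_N(T)+\chi_N(T')-2\beta$ gives $q(\bar u)=q(u)-\beta$, and the isomorphism in (Z3) has degree $-\beta$ by~\eqref{eq:dual} and finite-dimensionality.

Finally, a generic height function cuts any pre-foam into products and bent copies of the pre-foams above.
\end{proof}

\section{The category $\foam$}
\label{sec:foam}

\begin{defn}[\cite{MSV}]
The objects of $\foam$ are webs. Its morphisms, called \emph{foams}, are linear combinations of pre-foams modulo the following relation. For closed webs, $f\colon\Gamma\to\Gamma'$ is zero if $\brak{g'fg}_{KL}=0$ for all pre-foams $g\colon\emptyset\to\Gamma$ and $g'\colon\Gamma'\to\emptyset$. For webs with endpoints, $f$ is zero if $\bar f$ is.
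\end{defn}

Call a closed web $\Gamma$ \emph{spanned} if the classes $Z(u)$ of pre-foams $u\colon\emptyset\to\Gamma$ span $H(\Gamma)$. By (Z3),
\begin{equation}
\label{eq:span}
T'\cup T^*\text{ is spanned}\iff\text{pre-foams }T\to T'\text{ span }\Ext(T,T').
\end{equation}
Our goal is to show that every closed web is spanned.

\begin{lem}
\label{lem:base}
The empty web, all circles and all theta webs are spanned.
\end{lem}

\begin{proof}
The empty pre-foam spans $H(\emptyset)=\bQ$. The other webs have the form $T\cup T^*$ with $T$ an edge or a vertex. By Lemma~\ref{lem:cyclic} and (Z2), the dotted copies of $T\times I$ span $\Ext(T,T)$.
\end{proof}

For webs with a common boundary, write
$$T\prec S_1,\dots,S_k$$
if, for every $U$, the web $T\cup U$ is spanned whenever all the $S_j\cup U$ are. The next lemma allows us to use a decomposition without knowing its maps.

\begin{lem}
\label{lem:transfer}
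Suppose that $M(T)$ is, up to homotopy, a direct summand of a finite sum of shifted copies of $M(S_1),\dots,M(S_k)$. If the webs $T\cup S_j^*$ are all spanned, then $T\prec S_1,\dots,S_k$.
\end{lem}

\begin{proof}
Write $\Id_{M(T)}=\sum_r p_rs_r$, with $s_r\in\Ext(T,S_{j(r)})$ and $p_r\in\Ext(S_{j(r)},T)$. Tensoring with $M(U)$ shows that $H(T\cup U)$ is the sum of the images of the maps
$$p_r\otimes1\colon H(S_{j(r)}\cup U)\to H(T\cup U).$$
By~\eqref{eq:span}, each $p_r$ is a linear combination of classes of pre-foams $u\colon S_{j(r)}\to T$. Suppose that the $S_j\cup U$ are spanned. Then $H(T\cup U)$ is spanned by elements $(Z(u)\otimes1)Z(u')$, with $u'\colon\emptyset\to S_{j(r)}\cup U$. By (Z1), each of these is the class of a pre-foam, up to sign.
\end{proof}

\begin{lem}
\label{lem:moves}
The following hold, where $\{i,j\}=\{1,2\}$.
\begin{enumerate}
\item[(a)] $T\prec\emptyset$, if $T$ is a spanned closed web.
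\item[(b)] $\text{digon}\prec\text{edge}$ and $\text{edge}\prec\text{digon}$.
\item[(c)] $\text{monogon}\prec\text{arc}$.
\item[(d)] $L\prec R$ and $R\prec L$.
\item[(e)] $\text{two oppositely oriented simple arcs}\prec\text{square}$.
\item[(f)] $b_ib_jb_i\prec\Upsilon,b_i$ and $\Upsilon\prec b_ib_jb_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), $M(T)\simeq H(T)$ is a sum of shifted copies of $M(\emptyset)$, so Lemma~\ref{lem:transfer} applies. Part (d) holds because $\omega^{\pm1}\otimes1$ are isomorphisms induced by pre-foams.

In the other cases Proposition~\ref{prop:decomp} supplies the first hypothesis of Lemma~\ref{lem:transfer}. It remains to check that the webs $T\cup S^*$ are spanned.

In (b) and (c) they are theta webs.

In (e) the web has two wide edges, and both outgoing edges of each enter the other. So it is the closure of $b_1b_1$ on two strands. Removing a digon by (b) leaves a theta web.

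In (f) there are two kinds of webs. The first is the closure of $b_ib_jb_ib_i$ on three strands. In $S^2$ the single letter $b_j$ forms a monogon. Removing it by (c), and then two digons by (b), leaves a theta web.

The second is the closure of $\Upsilon$ stacked on $b_ib_jb_i$. By (d) we may choose the lower half of $\Upsilon$ so that it starts by merging the two strands which leave the wide edge just below. This creates a digon, and removing the digon absorbs that wide edge into $\Upsilon$. After three such steps we are left with the closure of $\Upsilon$. By (d) we may assume that its lower half is the mirror image of its upper half. Removing one more digon leaves a theta web with edges of thickness $1$, $2$ and $3$.
\end{proof}

\begin{prop}
\label{prop:span}
Every closed web is spanned.
\end{prop}

\begin{proof}
The letters refer to Lemma~\ref{lem:moves}.

\emph{Step 1: closures of words.} Let $w$ be a word on $n$ strands. We use induction on $n$ plus the length of $w$. For $n\leq1$ see Lemma~\ref{lem:base}.

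Suppose that $w'$ is obtained from $w$ by a move of Lemma~\ref{lem:word} and that $\widehat{w'}$ is spanned. We claim that $\widehat w$ is spanned. A commutation is an isotopy, so consider a move $b_ib_jb_i\to b_jb_ib_j$. The web with $\Upsilon$ in place of these three letters is spanned, by the second part of (f). The web with $b_i$ in their place is spanned by induction. The first part of (f) now proves the claim.

We may therefore assume that $w$ is as in the conclusion of Lemma~\ref{lem:word}. If it has two equal adjacent letters, remove a digon by (b). If $b_{n-1}$ occurs once, remove a monogon by (c). If $b_{n-1}$ does not occur, remove a circle by (a). In each case the induction hypothesis applies.

\emph{Step 2: webs in which every non-simple edge is wide.} By (a), applied to innermost components, it suffices to treat a connected web. Such a web is a connected link diagram with each crossing replaced by a wide edge. By Theorem~\ref{thm:vogel} it becomes some $\widehat w$ after we repeatedly replace two oppositely oriented arcs by a square. So it is spanned, by (e) and Step 1.

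\emph{Step 3: arbitrary webs.} By (b) we may insert a digon in each triple circle, and then a digon in each double edge or double circle. Now the triple edges lie in disjoint copies of $\Upsilon$. By (f) we may replace each copy by $b_1b_2b_1$. The resulting web is covered by Step 2.
\end{proof}

\begin{thm}
\label{thm:ff}
For any webs $T$ and $T'$ with the same boundary, $Z$ induces a degree-preserving isomorphism
$$\Hom_{\foam}(T,T')\longrightarrow\Ext(T,T').$$
\end{thm}

\begin{proof}
By Proposition~\ref{prop:span} and~\eqref{eq:span}, pre-foams span every $\Ext$ space. By Lemma~\ref{lem:degree}, $Z$ preserves degrees. It remains to show that a combination $f$ of pre-foams is zero in $\foam$ exactly when $Z(f)=0$.

By (Z3) we may assume that $T$ and $T'$ are closed. Then $Z(f)$ is a linear map $H(T)\to H(T')$, and
$$\brak{g'fg}_{KL}=Z(g')Z(f)Z(g).$$
The $Z(g)$ span $H(T)$, and the $Z(g')$ span $\Ext(T',\emptyset)$, which is the dual space of $H(T')$. So these numbers all vanish if and only if $Z(f)=0$.
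\end{proof}

\section{The $\sln$-link homology}
\label{sec:homology}

The \emph{zip} $\Gamma^0\to\Gamma^1$ and the \emph{unzip} $\Gamma^1\to\Gamma^0$ are the pre-foams with one singular arc and three disc facets. Both have degree $1$.

\begin{defn}[\cite{MSV}]
For a tangle diagram $D$, the complex $\brak{D}$ over $\foam$ is built like $C(D)$, with each flattening in place of its factorization and with the zip and the unzip in place of $\chi_0$ and $\chi_1$. For a link diagram, $\cF(D)$ is obtained from $\brak{D}$ by applying $\cF=\Hom_{\foam}(\emptyset,-)$.
\end{defn}

We use the shifts in~\eqref{eq:crossing}, for which the differential has degree zero. The $q$-shifts printed in~\cite{MSV} are their negatives, and correspond to the opposite sign convention for the grading.

\begin{lem}
\label{lem:line}
Let $u\colon T\to T'$ be an undotted zip, unzip, cup, cap or saddle. Then the part of $\Ext(T,T')$ of degree $q(u)$ is one-dimensional and spanned by $Z(u)$.
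\end{lem}

\begin{proof}
In each case $u$ is a bent copy of $S\times I$, with $S$ a vertex or an edge. Using (Z3) twice gives a homogeneous isomorphism $\Ext(T,T')\cong\Ext(S,S)$ which takes $Z(u)$ to $\Id$. Now apply Lemma~\ref{lem:cyclic}, noting that all variables have positive degree.
\end{proof}

\begin{thm}
\label{thm:main}
For every $N\geq4$ and every oriented link diagram $D$, the bigraded complexes $\cF(D)$ and $KR(D)$ are isomorphic.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:ff}, $Z\colon\cF(\Gamma)\to H(\Gamma)$ is a degree-preserving isomorphism for each flattening $\Gamma$ of $D$. By Lemma~\ref{lem:line} there are $\lambda,\mu\in\bQ^*$ with
$$Z(\text{zip})=\lambda\chi_0,\qquad Z(\text{unzip})=\mu\chi_1.$$
These classes are even, so by (Z1) the same scalars occur on all edges of the cube of flattenings.

Suppose that $\Gamma$ has a wide edge at $r$ positive crossings and an oriented smoothing at $s$ negative crossings. Map $\cF(\Gamma)$ to $H(\Gamma)$ by $\lambda^{-r}\mu^{-s}Z$. A zip raises $r$ by one and an unzip raises $s$ by one, so these isomorphisms commute with the differentials.
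\end{proof}

The remaining main results of~\cite{MSV} now follow. Let $\mathbf{Kom}_{/h}(\foam)$ be the homotopy category of complexes over $\foam$, and let $\mathbf{Kom}_{/\bQ^*h}(\foam)$ be its quotient by non-zero scalars.

\begin{cor}
\label{cor:inv}
\begin{enumerate}
\item The complex $\brak{D}$ is invariant in $\mathbf{Kom}_{/h}(\foam)$ under the Reidemeister moves.
\item The graded Euler characteristic of $\cF(D)$ is $P_N(D)$.
\item The bracket extends to a functor from links and link cobordisms to $\mathbf{Kom}_{/\bQ^*h}(\foam)$. Morse moves act by cups, caps and saddles, and Reidemeister moves act by any choice of local homotopy equivalences. The isomorphism of Theorem~\ref{thm:main} is natural, up to homotopy and $\bQ^*$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (2) is immediate from Theorem~\ref{thm:main}.

The rescaling in the proof of that theorem is done one crossing at a time. So it identifies $Z\brak{D}$ with $C(D)$ for all tangle diagrams, compatibly with glueing. By Theorem~\ref{thm:ff}, every chain map or homotopy from $C(D)$ to $C(D')$ comes from a unique one from $\brak{D}$ to $\brak{D'}$. Hence the results recalled in section~\ref{sec:KRcomplex} give (1), and they give a functor for which Theorem~\ref{thm:main} is natural. Cups, caps and saddles have degrees $1-N$, $1-N$ and $N-1$. By Lemma~\ref{lem:line} they are therefore proportional to KR's Morse maps.

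It remains to see that the local equivalence for a Reidemeister move is unique up to homotopy and a scalar. We argue as in~\cite{BN}. By Lemma~\ref{lem:cyclic}, the degree zero endomorphisms of a disjoint union of arcs are scalars. This settles moves I and II. The complex of a braid is invertible, by move II, so up to homotopy it has the same endomorphisms as the trivial braid. This settles move III.
\end{proof}

In particular the functor in (3) is the one constructed in~\cite{MSV}, and its agreement with KR's functor is the naturality conjectured at the end of that paper.

\end{document}
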